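\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\HFr}{\mathit{HF}_{\mathrm{red}}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\od}{\overline{\delta}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
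\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}[1]{\smallskip\noindent\textbf{#1.}\ }

\title[Vanishing of the Rokhlin invariant in finite order]{On the vanishing of the Rokhlin invariant for homology spheres of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rokhlin invariant vanishes on amphichiral integral homology $3$--spheres and, by a theorem of Manolescu, on all elements of order two in the homology cobordism group. Conjecturally it vanishes on all elements of finite order. We show that the Rokhlin invariant is determined by the $\Z/4$--equivariant local equivalence class of the Seiberg--Witten Floer complex, and that it vanishes whenever this class has order at most two. We prove the conjecture for every $M$ such that $\HFr(M)$ and $\HFr(-M)$ have no common cyclic summand which is nonzero in both degrees $0$ and $-2$. On the subgroup where $U$ annihilates $\HFr$, which contains all $1/n$--surgeries on knots of genus one, we lift the Rokhlin invariant to an integer--valued homomorphism. The general conjecture remains open.
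\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}
An oriented integral homology $3$--sphere $M$ bounds a smooth compact spin $4$--manifold. One eighth of its signature, taken modulo $2$, is the Rokhlin invariant $\mu(M)$. Casson's invariant \cite{AM} is an integer lift of $\mu$ that changes sign with the orientation, and hence
\begin{equation}\label{eq:amph}
M\cong -M\quad\Longrightarrow\quad \mu(M)=0.
\end{equation}
Moriyama \cite{Mor} proved \eqref{eq:amph} directly, by means of the configuration space of two points.

Let $\Theta$ be the integral homology cobordism group. An amphichiral $M$ satisfies $2[M]=0$ in $\Theta$, and Manolescu \cite{Man} showed that this is enough:
\begin{equation}\label{eq:man}
2[M]=0\quad\Longrightarrow\quad\mu(M)=0.
\end{equation}
The statement one would like to have is the following conjecture (see \cite[Section 1.2]{LRS}):
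\begin{equation}\label{eq:conj}
[M]\text{ has finite order}\quad\Longrightarrow\quad\mu(M)=0.
\end{equation}

In this paper we weaken the hypothesis of \eqref{eq:man} (Corollary \ref{cor:two}). We also prove \eqref{eq:conj} for every $M$ whose Floer homology lacks a specific symmetry under orientation reversal (Theorem \ref{thm:finite}). We do not prove \eqref{eq:conj} in full; Remark \ref{rem:open} describes what is left.

\begin{remark}
Saveliev \cite{Sav} proved \eqref{eq:conj} for Seifert fibered homology spheres. Lin, Ruberman and Saveliev \cite[Theorem C]{LRS} proved it when the reduced monopole Floer homology, with rational coefficients, lies entirely in degrees $\ge d(M)$ or entirely in degrees $\le d(M)-1$. Here $d(M)$ is the degree of the bottom of the infinite tower. We work with coefficients in $\Z/2$, and we need the homology to vanish in just one of four degrees (Corollary \ref{cor:finite}). Hendricks, Hom and Lidman \cite{HHL} give related criteria for infinite order in terms of involutive Heegaard Floer homology.
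\end{remark}

\begin{remark}\label{rem:sto}
Stoffregen \cite{Sto3} defined invariants $\ud\le\od$ from the subgroup $\Z/4$ of $\mathrm{Pin}(2)$, and proved that Manolescu's lift $\beta$ of $\mu$ satisfies $\ud\le\beta\le\od$. Thus $\mu(M)=0$ was known when $\ud(M)=\od(M)=0$. Corollary \ref{cor:two} asks for this vanishing only on $M\#M$.
\end{remark}

\subsection{Outline of the proof}
\ 

\rk{An invariant $\lambda_c$}
The Floer cochain complex of $M$ carries an action of $\Z/4=\langle j\rangle$. It splits into an indecomposable \emph{core}, which is a homology cobordism invariant, and a complex $T$ of free modules. Casson's invariant equals $\chi(\HFr(M))-d(M)/2$ \cite{OS1}, and we define $\lambda_c(M)$ by applying this formula to the core alone. The main point is that $T$ contributes an even number. The group $\mathrm{Pin}(2)$ need not act on $T$, but $T$ inherits a null--homotopy $s$ of $1+j^2$ with $sj=j^{-1}s$. A trace computation turns this into the required parity.

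\rk{Finite order}
Choose a generator $x$ of the infinite tower and consider its \emph{defect} $x+\iota x$, where $\iota$ is the involution induced by $j$. If $n[M]=0$, then the $(n-1)$--st power of $x$ is a generator for $-M$, and its defect is the image of the defect of $x$ under a module map. Passing back and forth between $M$ and $-M$, we find a common summand of their Floer homologies that contains a defect. If $\mu(M)=1$, this defect is nonzero and can be chosen divisible by $U$.

\subsection{Floer spectra and local equivalence}\label{sec:swf}
Let $\F=\Z/2$, let $G=\mathrm{Pin}(2)=S^1\cup jS^1\subset\HH$, and put
\[
K=\langle j\rangle\cong\Z/4,\qquad L=\{\pm1\}=K\cap S^1 .
\]
Let $\tilde\R$ be the sign representation of $G/S^1$.

\begin{definition}[\cite{Man,Sto2}]
A \emph{spectrum} is a triple $\bX=(X,m,n)$ with $n\in\frac12\Z$, where $X$ is a finite pointed $G$--CW complex, $X^{S^1}$ is $G$--homotopy equivalent to $(\tilde\R^m)^+$, and $G$ acts freely on $X\setminus X^{S^1}$. It stands for the desuspension of $X$ by $m\tilde\R\oplus n\HH$. Smash products are formed by smashing the spaces and adding the indices.

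A \emph{local map} $\bX\to\bX'$, defined when $n-n'\in\Z$, is a stable $G$--map between these desuspensions that is a homotopy equivalence on $S^1$--fixed sets. Two spectra are \emph{locally equivalent} if there are local maps in both directions.
\end{definition}

The following is our only input from gauge theory.

\begin{theorem}\label{thm:input}
To every oriented integral homology $3$--sphere $M$ there is associated a spectrum $\SWF(M)=(X,m,n)$, with $\SWF(S^3)=(S^0,0,0)$, having the following properties.
\begin{enumerate}
\item[(a)] $2n\equiv\mu(M)\pmod 2$ \cite{Man}.
\item[(b)] The local equivalence class of $\SWF(M)$ depends only on $[M]\in\Theta$, and $\SWF(M\#M')$ is locally equivalent to $\SWF(M)\wedge\SWF(M')$ \cite{Man,Sto1,Sto2}.
\item[(c)] The $S^1$--Borel homology of $\SWF(M)$ is isomorphic to $\mathit{HF}^+(M;\F)$ as a relatively graded $\F[U]$--module \cite{LM,KLT}.
\end{enumerate}
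\end{theorem}

In Section \ref{sec:constr} we keep only the cochain complex $C_M$ of $\SWF(M)$ with its action of $K$. This gives a homomorphism
\[
\Theta\to\fK,\qquad [M]\mapsto[C_M],
\]
to a group of local equivalence classes of complexes of $\F[K]$--modules. We have $[C_M]=0$ exactly when $\ud(M)=\od(M)=0$.

\subsection{Main results}
Our first theorem says that both properties of Casson's invariant can be achieved by an invariant of the class $[C_M]$.

\begin{mainthm}\label{thm:lambda}
There is a function $\lambda_c\colon\fK\to\frac12\Z$ such that, for every oriented integral homology $3$--sphere $M$, the number $\lambda_c(M)=\lambda_c([C_M])$ is an integer and
\[
\lambda_c(-M)=-\lambda_c(M),\qquad \lambda_c(M)\equiv\mu(M)\pmod 2 .
\]
In particular, $[C_M]$ determines $\mu(M)$.
\end{mainthm}

\begin{maincor}\label{cor:two}
If $2[C_M]=0$, or equivalently if $\ud(M\#M)=\od(M\#M)=0$, then $\mu(M)=0$.
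\end{maincor}

\begin{proof}
We have $[C_M]=[C_{-M}]$. So $\lambda_c(M)=\lambda_c(-M)=-\lambda_c(M)$, and $\lambda_c(M)=0$.
\end{proof}

This contains \eqref{eq:amph} and \eqref{eq:man}. We now allow any finite order. The module $\HFr(M)$ has coefficients in $\F$ and is graded as a quotient of $\mathit{HF}^+(M)$. It is a direct sum of cyclic modules $\F[U]/U^r$, and we call $r$ the \emph{length} of such a summand.

\begin{mainthm}\label{thm:finite}
Suppose that $[M]$ has finite order in $\Theta$ and that $\mu(M)=1$. Then:
\begin{enumerate}
\item $\ud(M\#M)<0<\od(M\#M)$.
\item Some graded cyclic $\F[U]$--module, nonzero in both degrees $0$ and $-2$, is a direct summand of both $\HFr(M)$ and $\HFr(-M)$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:finite}
If $\mu(M)=1$, then $[M]$ has infinite order in each of the following cases.
\begin{enumerate}
\item[(a)] $\HFr(M)$ vanishes in at least one of the degrees $-2,-1,0,1$.
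\item[(b)] There is no $r\ge2$ for which $\HFr(M)$ has a summand of length $r$ in even degrees and another in odd degrees.
\end{enumerate}
\end{maincor}

\begin{proof}
Suppose that the order is finite. The module $\HFr(M)$ is dual to $\HFr(-M)$, with degree $i$ corresponding to degree $-1-i$ \cite{OS1}. So besides the summand of Theorem \ref{thm:finite}(2), whose length is at least $2$, it has a summand of the same length that is nonzero in degrees $-1$ and $1$.
\end{proof}

On one natural subgroup we obtain more than \eqref{eq:conj}. Let $\Theta_1\subset\Theta$ consist of the classes that contain a manifold $M$ with $U\cdot\HFr(M)=0$. It is a subgroup by duality and the K\"unneth formula; compare \cite{HHL}.

\begin{mainthm}\label{thm:lift}
There is a homomorphism $\Theta_1\to\Z$ whose reduction modulo $2$ is $\mu$. The group $\Theta_1$ contains every $1/n$--surgery on a knot of genus one in $S^3$. Hence a connected sum of such surgeries has infinite order if its Rokhlin invariant is $1$.
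\end{mainthm}

\subsection{Plan of the paper}
\ 

\rk{Preliminaries}
Section \ref{sec:not} fixes notation. Section \ref{sec:constr} constructs $\fK$, $C_M$ and $\lambda_c$.

\rk{An involution}
Section \ref{sec:inv} relates the defect of a generator to $\od$.

\rk{Length modulo $4$}
Section \ref{sec:len} contains the trace computation, from which Section \ref{sec:pf1} deduces Theorem \ref{thm:lambda}.

\rk{Finite order and an integral lift}
Theorem \ref{thm:finite} is proved in Section \ref{sec:pf3}, and Theorem \ref{thm:lift} in Section \ref{sec:lift} and the appendix.

\subsection{Remarks}

\begin{remark}
The core is modelled on Stoffregen's connected Floer homology \cite{Sto1} and its involutive version \cite{HHL}. Euler characteristics of reduced Floer homology were applied to \eqref{eq:conj} in \cite{LRS}. Lemma \ref{lem:dich} adapts the argument by which Dai, Hom, Stoffregen and Truong \cite{DHST} totally order their almost local equivalence group, and the homomorphism $r$ of Section \ref{sec:lift} is an analogue of their $\phi_1$. The new steps are Proposition \ref{prop:parity} and Lemma \ref{lem:transport}.
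\end{remark}

\begin{remark}\label{rem:open}
By Corollary \ref{cor:two}, if $M$ is a counterexample to \eqref{eq:conj}, then the order of $[C_M]$ is divisible by $4$. To exclude this, it would suffice to show that the whole core of a class of finite order has the same Floer homology as its dual. Our argument gives this symmetry only for the summands that carry a defect.
\end{remark}

\section{Notation}\label{sec:not}

All cohomology has coefficients in $\F$. We write $H^*(BS^1)=\F[U]$ and $H^*(BL)=\F[W]$, so that $U$ restricts to $W^2$. For a spectrum $\bX=(X,m,n)$ and a closed subgroup $\Gamma\subset G$, put
\[
H^i_\Gamma(\bX)=\tilde H_\Gamma^{\,i+m+4n}(X),
\]
where the right side is reduced Borel cohomology. We omit $\Gamma$ when it is trivial, and we write $H_\Gamma(M)$ for $H_\Gamma(\SWF(M))$. By the Thom isomorphism, a local map induces maps on these groups that preserve degree and are compatible with change of subgroup.

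By the localization theorem, restriction to $X^{S^1}=X^L$ becomes an isomorphism on $H_{S^1}$ after inverting $U$, and on $H_L$ after inverting $W$. So local maps preserve non--torsion classes, and
\[
H_{S^1}(M)\cong\F[U]\oplus R(M).
\]
Here $R(M)$ is the torsion submodule, which is finite, and the free summand starts in an even degree $2\delta(M)$. By Theorem \ref{thm:input}(c), $R(M)$ is the linear dual of $\HFr(M)$, and the degrees agree when $\delta(M)=d(M)=0$.

The Borel construction for $L$ is a circle bundle over the one for $S^1$, and $W$ is nonzero on the fiber. The Leray--Hirsch theorem gives
\begin{equation}\label{eq:LH}
H_L(M)=H_{S^1}(M)\otimes_{\F[U]}\F[W]=H_{S^1}(M)\oplus W\cdot H_{S^1}(M).
\end{equation}
We denote every forgetful map to nonequivariant cohomology by $\rho$. There is a Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots\to H_{S^1}(\bX)\xrightarrow{U}H_{S^1}(\bX)\xrightarrow{\rho}H(\bX)\xrightarrow{\partial}H_{S^1}(\bX)\xrightarrow{U}\cdots .
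\end{equation}

\section{Construction of $C_M$}\label{sec:constr}

Write $\Lambda=\F[K]=\F[\omega]/(\omega^4)$, where $\omega=1+j$. Let $\D$ be the derived category of cochain complexes of $\Lambda$--modules with finite--dimensional total cohomology. Its morphism sets are finite and its idempotents split, so the Krull--Schmidt theorem holds in $\D$. Tensor products and duals $C^\vee$ are taken over $\F$, and $C\sh{a}$ is $C$ with degrees raised by $a$. For $\Gamma=K$ or $L$, we write $H_\Gamma(C)=\operatorname{Ext}^*_{\F[\Gamma]}(\F,C)$.

Recall the structure of complexes over $\F[L]$, which is Koszul dual to that of graded modules over $\F[W]$. Each is quasi--isomorphic to a direct sum of complexes $\F\sh{p}$ and
\[
P(p,l)=\bigl(\F[L]\xrightarrow{1+j^2}\cdots\xrightarrow{1+j^2}\F[L]\bigr)\quad\text{in degrees }p,\dots,p+l-1 .
\]
The corresponding modules $H_L$ are $\F[W]$ and $\F[W]/W^l$, each generated in degree $p$. Moreover,
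\begin{equation}\label{eq:dualP}
P(p,l)^\vee\cong P(1-p-l,\,l).
\end{equation}

We call $C\in\D$ \emph{negligible} if, over $L$, it has no summand $\F\sh{p}$. We say that it has \emph{rank one} if there is exactly one such summand, and we then write $p(C)=p$. Let $\ell(C)$ be the dimension of the torsion submodule of $H_L(C)$.

A morphism is \emph{local} if its cone is negligible, that is, if it induces an isomorphism on $W^{-1}H_L$. The dual of a negligible object is negligible, and so is its tensor product with any object. Therefore duals and tensor products preserve rank one objects and local maps.

\begin{lemma}\label{lem:perfect}
A negligible object is isomorphic to a bounded complex of finitely generated free $\Lambda$--modules.
\end{lemma}

\begin{proof}
Truncating a free resolution, we represent the object by a bounded complex of finitely generated modules, all free except perhaps the lowest one. That module has finite projective dimension over $\F[L]$, so it is free over $\F[L]$. It is then free over $\Lambda$, because none of $\Lambda/\omega$, $\Lambda/\omega^2$, $\Lambda/\omega^3$ is free over $\F[L]$.
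\end{proof}

Let $\fK$ be the set of rank one objects modulo the existence of local maps in both directions.

\begin{lemma}\label{lem:core}
The tensor product makes $\fK$ an abelian group, with $-[C]=[C^\vee]$, and $p\colon\fK\to\Z$ is a homomorphism. Every rank one object splits as $C=C^c\oplus T$, with $C^c$ indecomposable and $T$ negligible. The isomorphism class of the \emph{core} $C^c$ depends only on $[C]$.
\end{lemma}

\begin{proof}
The composite $\F\to C\otimes C^\vee\to\F$ is multiplication by $\dim H(C)$, which is odd. So $\F$ is a summand of $C\otimes C^\vee$, necessarily with negligible complement, and $[C]+[C^\vee]=0$. The number $p$ is additive, and a local map $C\to C'$ forces $p(C)\ge p(C')$.

Exactly one indecomposable summand of $C$ is not negligible, and its inclusion and projection are local. If $[C]=[C']$, we therefore get local maps between the cores in both directions. Their composites are not nilpotent, so they are automorphisms.
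\end{proof}

\begin{definition}
If $C^c\cong\F\sh{p}\oplus\bigoplus_iP(p_i,l_i)$ over $L$, put
\[
\lambda_c([C])=\tfrac12\Bigl(-p+\sum_i(-1)^{p_i}l_i\Bigr).
\]
\end{definition}

For $\SWF(M)=(X,m,n)$, we define
\[
C_M=\tilde C^*(X)\sh{-m-4n}\in\D,
\]
using reduced singular cochains. Then $H_\Gamma(C_M)=H_\Gamma(M)$ for $\Gamma=K,L$. By \eqref{eq:LH}, $C_M$ has rank one, with
\begin{equation}\label{eq:pl}
p(C_M)=2\delta(M),\qquad \ell(C_M)=2\dim R(M),
\end{equation}
and \emph{every summand $P(p,l)$ of $C_M$ has $l$ even}.

The Eilenberg--Zilber map is natural, so it takes smash products to tensor products in $\D$. The reduced cochain complex of a representation sphere $V^+$ is isomorphic to $\F\sh{\dim V}$ in $\D$. Hence local maps of spectra induce local maps in $\D$, in the opposite direction. By Theorem \ref{thm:input}(b), $[M]\mapsto[C_M]$ is a homomorphism $\Theta\to\fK$. In particular $\delta$ is a homomorphism.

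A class in $H^{a}_K(C)$ is a morphism $\F\sh{a}\to C$, and it is local exactly when its restriction to $L$ is non--torsion. In these terms the invariants of \cite{Sto3} are
\[
\od(M)=\min\{r\in\Z \mid\text{there is a local map }\F\sh{2r}\to C_M\},\qquad \ud(M)=-\od(-M).
\]
We have $\ud\le\delta\le\od$. By duality, $[C_M]=0$ if and only if $\ud(M)=\od(M)=0$.

\section{An involution}\label{sec:inv}

The group $G/S^1$ acts on $H_{S^1}(\bX)$ by an $\F[U]$--linear involution $\iota$. It commutes with local maps, and $\rho\iota=j\rho$. A \emph{generator} for $M$ is a non--torsion class $x\in H^{2\delta(M)}_{S^1}(M)$. Its \emph{defect} is
\[
a(x)=x+\iota x\in R(M).
\]

\begin{lemma}\label{lem:lift}
If $M$ has a generator with defect zero, then $\od(M)=\delta(M)$.
\end{lemma}

\begin{proof}
Let $\tau\colon H_{S^1}(M)\to H_G(M)$ and $\tau'\colon H_L(M)\to H_K(M)$ be the transfers. The double cover that defines $\tau'$ is the pull--back of the one that defines $\tau$. Let $q\in H^1(BG)$ be the class of the double cover $BS^1\to BG$.

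Suppose that $a(x)=0$. The restriction of $\tau x$ to $S^1$ is $x+\iota x=0$, so the Gysin sequence of the double cover gives $\tau x=qw$ for some $w\in H_G(M)$. Put
\[
y=x|_L+W\cdot w|_L .
\]
This class is non--torsion by \eqref{eq:LH}.

The restriction $H^1(BK)\to H^1(BL)$ is zero. So the transfer of $W$ is the nonzero element of $H^1(BK)$, namely $q|_K$. Hence
\[
\tau'y=(qw)|_K+q|_K\cdot w|_K=0 .
\]
Therefore $y$ is the restriction of a class in $H_K^{2\delta(M)}(M)$, and this class is a local map.
\end{proof}

\begin{lemma}\label{lem:dich}
At least one of $M$ and $-M$ has a generator whose defect lies in $U\cdot R(\pm M)$.
\end{lemma}

\begin{proof}
For a rank one object $C$, let $A(C)\subset H(C)$ be the image of $\rho\colon H_L(C)\to H(C)$, and let $B(C)\subset A(C)$ be the image of the torsion submodule. Checking on the summands $\F\sh p$ and $P(p,l)$, we see that $A(C)/B(C)$ is one--dimensional, that it lies in degree $p(C)$, and that
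\[
A(C^\vee)=B(C)^\perp,\qquad B(C^\vee)=A(C)^\perp .
\]

Take $C=C_M$, and let $A$, $B$ and $I$ be the parts of $A(C)$, $B(C)$ and $\omega H(C)$ in degree $p(C)$. Since $j^2$ lies in the connected group $S^1$, we have $\omega^2=0$ on $H(C)$. So if $I\cap A\not\subset B$, then $A\setminus B$ contains a $j$--invariant element. Otherwise $(I+B)\cap A=B$, and some linear functional vanishes on $I+B$ but not on $A$. It is a $j$--invariant element of $A(C^\vee)\setminus B(C^\vee)$.

There is a local map $C^\vee\to C_{-M}$. So in either case, for $N=M$ or $N=-M$, we obtain a non--torsion class $y\in H_L^{2\delta(N)}(N)$ with $\rho(y)$ invariant. Write $y=x+Wx'$ as in \eqref{eq:LH}. Then $x$ is a generator and $\rho(x)=\rho(y)$, so $\rho(a(x))=0$. By \eqref{eq:gysin}, $a(x)=Uz$ for some $z$, and $z$ is torsion because $a(x)$ is.
\end{proof}

\section{Length modulo $4$}\label{sec:len}

For a complex $C$ of $\Lambda$--modules, let $\bar C$ be the same complex with $j$ acting as $j^{-1}$. Since $(1+j^2)j=(1+j^2)j^{-1}$, multiplication by $1+j^2=\omega^2$ is a $\Lambda$--linear chain map
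\[
t_C\colon C\to\bar C .
\]
It is a natural transformation between exact functors, so it descends to $\D$. In particular, if $t_C=0$ in $\D$, then $t_T=0$ for every direct summand $T$ of $C$.

\begin{lemma}\label{lem:t}
$t_{C_M}=0$ in $\D$.
\end{lemma}

\begin{proof}
A path $\gamma$ in $G$ defines a prism operator $s_\gamma$ on the singular chains of the pointed $G$--space $X$. It is a chain homotopy between the actions of $\gamma(0)$ and $\gamma(1)$, and $gs_\gamma=s_{g\gamma}$ and $s_\gamma g=s_{\gamma g}$ for $g\in G$. Consider the paths
\[
\gamma_\pm(u)=i\,e^{\pm\pi iu/2}\qquad(0\le u\le1)
\]
from $i$ to $\mp1$. They satisfy $\gamma_\pm j=j^{-1}\gamma_\mp$. So $s=s_{\gamma_+}+s_{\gamma_-}$ is a null--homotopy of $1+j^2$ with $sj=j^{-1}s$. Its transpose is a $\Lambda$--linear null--homotopy of $t_{C_M}$.
\end{proof}

\begin{proposition}\label{prop:parity}
If $T\in\D$ is negligible and $t_T=0$, then $\ell(T)\equiv0\pmod 4$.
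\end{proposition}

\begin{proof}
By Lemma \ref{lem:perfect}, and after cancelling contractible summands, we may assume that $T=V\otimes\Lambda$ for a finite--dimensional graded vector space $V$, with differential
\[
d=\omega d_1+\omega^2d_2+\omega^3d_3,\qquad d_i\in\operatorname{End}(V).
\]
The module $H_L(T)$ is the cohomology of $T^L\cong T/\omega^2T$, whose differential is $\omega d_1$. Thus, with $I=\im d_1$,
\begin{equation}\label{eq:len}
\ell(T)=2(\dim V-\dim I).
\end{equation}

Since $T$ is a bounded free complex, $t_T$ is null--homotopic. That is, there is a map $s$ with $sj=j^{-1}s$ and $ds+sd=\omega^2$. Let $\theta$ be the involution of $T$ induced by $j\mapsto j^{-1}$ on the factor $\Lambda$. On $\Lambda$ it sends $\omega$ to $\omega+\omega^2+\omega^3$ and fixes $\omega^2$ and $\omega^3$. Hence
\[
\theta d\theta=d+(\omega^2+\omega^3)d_1,\qquad\omega^2\theta=\omega^2 .
\]
The map $\sigma=s\theta$ is $\Lambda$--linear; write $\sigma=s_0+\omega s_1+\cdots$. Composing $ds+sd=\omega^2$ with $\theta$ on the right, we obtain
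\begin{equation}\label{eq:key}
d\sigma+\sigma d+(\omega^2+\omega^3)\sigma d_1=\omega^2 .
\end{equation}

We compute $\tr(s_1d_1)\in\F$ in two ways. First take the trace of \eqref{eq:key} over $\Lambda$. The first two terms cancel. The coefficients of $\omega^2$ and $\omega^3$ give $\tr(s_0d_1)=\dim V$ and $\tr(s_0d_1)+\tr(s_1d_1)=0$. So
\[
\tr(s_1d_1)\equiv\dim V\pmod2 .
\]

Next, $d^2=0$ gives $d_1^2=0$ and $d_1d_2=d_2d_1$, and the coefficient of $\omega$ in \eqref{eq:key} gives $d_1s_0=s_0d_1$. So $d_2$ and $s_0$ preserve $I$, and $d_1$ vanishes on $I$. The coefficient of $\omega^2$ in \eqref{eq:key} is
\[
d_1s_1+s_1d_1+d_2s_0+s_0d_2+s_0d_1=1 .
\]
Restrict this identity to $I$ and take the trace there. Only $d_1s_1$ contributes, and its trace on $I$ equals its trace on $V$, because its image lies in $I$. So
\[
\tr(s_1d_1)\equiv\dim I\pmod2 .
\]
Therefore $\dim V-\dim I$ is even, and \eqref{eq:len} completes the proof.
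\end{proof}

\section{Proof of Theorem \ref{thm:lambda}}\label{sec:pf1}

The next lemma is the reduction modulo $2$ of the known formula for Casson's invariant. We include a direct proof.

\begin{lemma}\label{lem:casson}
$\mu(M)\equiv\delta(M)+\dim R(M)\pmod2$.
\end{lemma}

\begin{proof}
Let $\SWF(M)=(X,m,n)$. Each $G$--cell outside $X^{S^1}$ is free, and so gives two cells in the quotient by $S^1$. Hence $H^*_{S^1}(X,X^{S^1})$ has even total dimension.

By the exact sequence of the pair, this dimension is the sum of the dimensions of the kernel and the cokernel of $\tilde H^*_{S^1}(X)\to\tilde H^*_{S^1}(X^{S^1})$. The kernel is $R(M)$. The target is free on a class of degree $m$, and the image starts in degree $2\delta(M)+m+4n$. So the cokernel has dimension $\delta(M)+2n$. Now apply Theorem \ref{thm:input}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lambda}]
Write $C_M=C^c\oplus T$, and $C^c\cong\F\sh p\oplus\bigoplus P(p_i,l_i)$ over $L$. The numbers $p$ and $l_i$ are even, so $\lambda_c(M)$ is an integer.

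Since $[C_{-M}]=[C_M^\vee]$, the core of $C_{-M}$ is the dual of $C^c$. By \eqref{eq:dualP}, dualizing changes the sign of $p$ and the parity of each $p_i$. Hence $\lambda_c(-M)=-\lambda_c(M)$.

By Lemma \ref{lem:t} and Proposition \ref{prop:parity}, $\ell(T)$ is divisible by $4$. Using \eqref{eq:pl} and Lemma \ref{lem:casson}, we find that modulo $2$
\[
\lambda_c(M)\equiv\delta(M)+\tfrac12\ell(C^c)\equiv\delta(M)+\tfrac12\ell(C_M)=\delta(M)+\dim R(M)\equiv\mu(M).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:pf3}

Throughout this section, $k[M]=0$ for some $k\ge2$. Since $\delta$ and $d$ are homomorphisms, both vanish on $\pm M$. In particular generators have degree $0$.

\begin{lemma}\label{lem:onesided}
If $[N]$ has finite order and $\od(N)=0$, then $[C_N]=0$.
\end{lemma}

\begin{proof}
Let $e[N]=0$ with $e\ge2$. A local map $\F\to C_N$ gives local maps
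\[
\F\to C_N^{\otimes(e-1)}\to C_N^\vee .
\]
The dual of their composite is a local map $C_N\to\F$.
\end{proof}

\begin{lemma}\label{lem:transport}
For every generator $x$ for $M$, there are a generator $x'$ for $-M$ and a degree--preserving $\F[U]$--linear map $\phi\colon R(M)\to R(-M)$ such that $\phi(a(x))=a(x')$.
\end{lemma}

\begin{proof}
Let $\bX=\SWF(M)$. Since $(k-1)[M]=[-M]$, there is a local map $\SWF(-M)\to\bX^{\wedge(k-1)}$. It induces
\[
\kappa\colon H_{S^1}(\bX^{\wedge(k-1)})\to H_{S^1}(-M).
\]
The external product on $H_{S^1}$ is $\F[U]$--bilinear and commutes with $\iota$. Restricting to the fixed sets, we see that a product of non--torsion classes is non--torsion. So $x'=\kappa(x^{\times(k-1)})$ is a generator for $-M$. For $v\in R(M)$, define
\[
\phi(v)=\kappa\Bigl(\sum_{i=1}^{k-1}(\iota x)^{\times(i-1)}\times v\times x^{\times(k-1-i)}\Bigr).
\]
This map is $\F[U]$--linear and of degree $0$, so it takes values in $R(-M)$. For $v=x+\iota x$ the sum telescopes to $x^{\times(k-1)}+(\iota x)^{\times(k-1)}$. Hence $\phi(a(x))=x'+\iota x'$.
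\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(1) By Corollary \ref{cor:two}, $[C_{M\#M}]\ne0$. Since $\od\ge\delta$, Lemma \ref{lem:onesided} gives $\od(M\#M)>0$. The same argument for $-M$ gives $\ud(M\#M)<0$.

(2) We have $[C_{\pm M}]\neq0$. So by Lemmas \ref{lem:lift} and \ref{lem:onesided}, every generator for $M$ or $-M$ has nonzero defect. The claim is symmetric in $M$ and $-M$. By Lemma \ref{lem:dich}, we may therefore assume that $M$ has a generator $x_0$ with $a(x_0)\in U\cdot R(M)$.

Apply Lemma \ref{lem:transport} alternately to $M$ and to $-M$. We obtain generators $x_0,x_1,x_2,\dots$ and module maps $\phi_i$ with $\phi_i(a(x_i))=a(x_{i+1})$. All these defects are divisible by $U$. There are only finitely many generators, so $x_{2u}=x_{2v}$ for some $u<v$. Put
\[
a=a(x_{2u}),\qquad\phi=\phi_{2u},\qquad\psi=\phi_{2v-1}\cdots\phi_{2u+1}.
\]
Then $\psi\colon R(-M)\to R(M)$ satisfies $\psi\phi(a)=a$.

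By Fitting's lemma, $R(M)=S\oplus S'$ as graded modules, where $\psi\phi$ is an automorphism of $S$ and is nilpotent on $S'$. The map $\phi$ embeds $S$ as a direct summand of $R(-M)$. The class $a$ is nonzero, has degree $0$, and lies in $S\cap U\cdot R(M)=U\cdot S$. So $S$ has a cyclic summand on which $U$ is nonzero from degree $-2$ to degree $0$. Its linear dual is the required summand of $\HFr(M)$ and $\HFr(-M)$.
\end{proof}

\section{An integral lift}\label{sec:lift}

In this section we construct the homomorphism of Theorem \ref{thm:lift}. The Hopf algebra
\[
E=H_*(G)=\F[\omega,\xi]/(\omega^2,\xi^2),\qquad\omega=1+[j],\quad\xi=[S^1],
\]
acts on $H(\bX)$. Smash products give tensor products of $E$--modules, and $\xi$ is primitive. As an algebra, $E$ is the group algebra of the Klein four group. Its indecomposable modules of odd dimension are therefore the syzygies $\Omega^r\F$, $r\in\Z$, which have dimension $2|r|+1$ \cite[Section 4.3]{Ben}.

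In terms of \eqref{eq:gysin}, $\xi$ acts as $\rho\partial$. Suppose that $U\cdot R(M)=0$. Then $\im\partial=R(M)$, and $\rho$ is injective on this submodule. So $\Ker\xi=\im\rho$ and $\im\xi=\rho(R(M))$. Thus the \emph{$\xi$--homology} $\Ker\xi/\im\xi$ is one--dimensional, and the image of any generator spans it.

It follows that exactly one indecomposable summand of $H(M)$ has nonzero $\xi$--homology. This summand has odd dimension, so it is $\Omega^r\F$ for a unique integer $r=r(M)$.

\begin{lemma}
The integer $r(M)$ defines a homomorphism $r\colon\Theta_1\to\Z$.
\end{lemma}

\begin{proof}
The definition of $r$ applies to any spectrum whose torsion module is annihilated by $U$. By \eqref{eq:gysin}, these are exactly the spectra with one--dimensional $\xi$--homology. They are closed under smash products, because $\xi$--homology is multiplicative. The number $r$ is additive on them, because $\Omega^r\F\otimes\Omega^{r'}\F$ is the sum of $\Omega^{r+r'}\F$ and a free module.

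If two such spectra are locally equivalent, the local maps send generators to generators. So they induce isomorphisms on $\xi$--homology, and the two distinguished summands are isomorphic as in Lemma \ref{lem:core}. Now apply Theorem \ref{thm:input}(b).
\end{proof}

\begin{proposition}
On $\Theta_1$ we have $\mu\equiv\delta+r\pmod2$.
\end{proposition}

\begin{proof}
Suppose first that $U\cdot R(M)=0$ and $r(M)=0$. Then $\Ker\xi\setminus\im\xi$ contains an element killed by $\omega$. Its component in degree $2\delta(M)$ is $\rho(x)$ for a generator $x$. By \eqref{eq:gysin}, $a(x)\in U\cdot R(M)=0$. Lemma \ref{lem:lift} gives $\od(M)=\delta(M)$, and the same argument for $-M$ gives $\ud(M)=\delta(M)$. So the core of $C_M$ is $\F\sh{2\delta(M)}$, and $\mu(M)\equiv\delta(M)$ by Theorem \ref{thm:lambda}.

Next let $\Sigma=\Sigma(2,3,7)$, for which $\dim\HFr(\Sigma)=1$ \cite{OS1}. Lemma \ref{lem:casson} gives $\mu(\Sigma)\equiv\delta(\Sigma)+1$, so $r(\Sigma)\ne0$. Since $\dim H(\Sigma)=3$, we have $r(\Sigma)=\pm1$. Hence $\Theta_1$ is generated by $\Ker r$ and $[\Sigma]$, and the congruence holds on both.
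\end{proof}

Thus $\delta+r$ is the required lift.

\section{Appendix: Surgeries on knots of genus one}

The following lemma completes the proof of Theorem \ref{thm:lift}.

\begin{lemma}
If $J\subset S^3$ is a knot of genus one and $n\ne0$, then $U\cdot\HFr(S^3_{1/n}(J))=0$.
\end{lemma}

\begin{proof}
Passing to the mirror image if necessary, we assume that $n>0$. We use the mapping cone formula of \cite{OS2}. Let $C=\mathit{CFK}^\infty(J)$, with filtrations $(i,j)$, and put
\[
A_s=H_*\bigl(C\{\max(i,j-s)\ge0\}\bigr),\qquad B=H_*\bigl(C\{i\ge0\}\bigr)=\mathit{HF}^+(S^3).
\]
Let $\mathcal T\subset A_0$ be the tower, that is, the maximal $U$--divisible submodule. The two maps $v,h\colon A_0\to B$ of the formula agree on $\mathcal T$, and they map it onto $B$. Since $J$ has genus one, the formula gives
\[
\mathit{HF}^+(S^3_{1/n}(J))\cong\{(a_1,\dots,a_n)\in A_0^n\mid h(a_e)=v(a_{e+1})\text{ for }1\le e<n\}.
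\]

Multiplication by $U$ on $A_0$ factors through the projection $A_0\to A_1$, and the projection $A_1\to B$ is an isomorphism because the genus is one. So $U=fv$ for a module map $f\colon B\to A_0$. Exchanging the two filtrations, we also have $U=f'h$. Restricting to $\mathcal T$ shows that $f=f'$ and that the image of $f$ lies in $\mathcal T$.

For $(a_1,\dots,a_n)$ as above, it follows that every $Ua_e$ lies in $\mathcal T$ and that
\[
Ua_e=fh(a_e)=fv(a_{e+1})=Ua_{e+1}.
\]
So $U\cdot\mathit{HF}^+(S^3_{1/n}(J))$ lies in the diagonal copy of $\mathcal T$. This copy is $U$--divisible, and hence maps to zero in $\HFr$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S.~Akbulut and J.~D.~McCarthy, \emph{Casson's invariant for oriented homology $3$--spheres}, Mathematical Notes 36, Princeton University Press (1990).

\bibitem{Ben} D.~J.~Benson, \emph{Representations and cohomology I}, Cambridge University Press (1991).

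\bibitem{DHST} I.~Dai, J.~Hom, M.~Stoffregen and L.~Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. 172 (2023); arXiv:1810.06145.

\bibitem{HHL} K.~Hendricks, J.~Hom and T.~Lidman, \emph{Applications of involutive Heegaard Floer homology}, J. Inst. Math. Jussieu 20 (2021); arXiv:1802.02008.

\bibitem{KLT} \c{C}.~Kutluhan, Y.-J.~Lee and C.~H.~Taubes, \emph{HF${}={}$HM, I--V}, Geom. Topol. 24 (2020).

\bibitem{LM} T.~Lidman and C.~Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque 399 (2018).

\bibitem{LRS} J.~Lin, D.~Ruberman and N.~Saveliev, \emph{A splitting theorem for the Seiberg--Witten invariant of a homology $S^1\times S^3$}, Geom. Topol. 22 (2018); arXiv:1702.04417.

\bibitem{Man} C.~Manolescu, \emph{Pin(2)-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. 29 (2016); arXiv:1303.2354.

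\bibitem{Mor} T.~Moriyama, \emph{On the vanishing of the Rokhlin invariant}, arXiv:0807.2195.

\bibitem{OS1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OS2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Sav} N.~Saveliev, \emph{Fukumoto--Furuta invariants of plumbed homology $3$-spheres}, Pacific J. Math. 205 (2002).

\bibitem{Sto1} M.~Stoffregen, \emph{Pin(2)-equivariant Seiberg--Witten Floer homology of Seifert fibrations}, Compos. Math. 156 (2020).

\bibitem{Sto2} M.~Stoffregen, \emph{Manolescu invariants of connected sums}, Proc. Lond. Math. Soc. 115 (2017); arXiv:1510.01286.

\bibitem{Sto3} M.~Stoffregen, \emph{A remark on Pin(2)-equivariant Floer homology}, Michigan Math. J. 66 (2017); arXiv:1605.00331.

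\end{thebibliography}

\end{document}
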